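\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qst}[thm]{Question}
\newenvironment{repthm}[1]
  {\par\medskip\noindent\textbf{Theorem \ref{#1}.}\itshape}{\par\medskip}
\newcommand{\res}{{\restriction}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Fn}{\operatorname{Fn}}

\begin{document}
\title{Chromatic compactness without measurable cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cardinal \(\kappa\) is chromatically compact if a graph is countably
chromatic whenever all its subgraphs of size less than \(\kappa\) are. Bagaria
and Magidor \cite{BM} showed that \(\omega_1\)-strongly compact cardinals have
this property, and the converse has remained open.

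We show that the converse is not provable. Relative to a supercompact cardinal,
it is consistent that there is a chromatically compact cardinal although there
are no weakly compact cardinals at all. The proof uses the factorization of
indecomposable ultrafilters that underlies Goldberg's work \cite{Goldberg} on
Silver's question. We also show that for \(3\)-uniform hypergraphs, the
corresponding converse follows from the Continuum Hypothesis, and so is
independent of ZFC. Finally, for hypergraphs with arbitrary finite edges, we
characterize the compactness cardinals in ZFC.
\end{abstract}

\section{Introduction}
\subsection{The de Bruijn-Erd\H os theorem}
De Bruijn and Erd\H os \cite{dBE} proved that for finite \(n\), a graph can be
colored with \(n\) colors provided that its finite subgraphs can. To extend this
to countably many colors, one has to test larger subgraphs. Call an uncountable
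cardinal \(\kappa\) {\it chromatically compact} if every graph whose subgraphs of
size less than \(\kappa\) are countably chromatic is itself countably chromatic.

Such a cardinal cannot be small. It is at least \(\beth_\omega\) by work of
Erd\H os-Hajnal \cite{EH}, and at least the first fixed point of the aleph
function by a theorem of Shelah \cite{ShelahMore}. Further counterexamples to
compactness come from nonreflecting stationary sets \cite{ShelahInc} and from
square principles \cite{LR}.

In the other direction, Bagaria-Magidor \cite{BM} showed that every
\(\omega_1\)-strongly compact cardinal is chromatically compact: one averages
colorings of the small subgraphs by a countably complete ultrafilter. Shelah
\cite{Shelah90} had earlier used a model of Ben-David and Magidor \cite{BDM} to
get compactness at \(\aleph_\omega\), but only for graphs of size
\(\aleph_{\omega+1}\) and for \(\aleph_n\) colors, where \(0<n<\omega\). Averaging by
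a countably incomplete ultrafilter turns countably many colors into at least
continuum many.

This suggests that chromatic compactness might be the same as
\(\omega_1\)-strong compactness. Whether it is appears as an open problem in
Honzik's survey \cite[Section 4]{Honzik}. Feller-Holy \cite{FH} recently proved
the analogous equivalence for list colorings, in which each vertex comes with its
own set of permitted colors from \(\omega\).

\subsection{Compactness without measurable cardinals}
Our main theorem solves the problem negatively. The terminology is explained in
Section \ref{PrelimSection}.

\begin{repthm}{Main}
Assume \textnormal{GCH}. Suppose \(\kappa\) is supercompact, \(\delta<\kappa\) is
measurable, and no cardinal above \(\kappa\) is inaccessible. Then the following
hold in some forcing extension:
\begin{enumerate}[(1)]
\item \(\kappa\) is inaccessible, \(2^\omega=\delta^+\), and there are no weakly
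compact cardinals.
\item For every infinite cardinal \(\mu<\kappa\) with \(\cf(\mu)\neq\delta\),
\(\mu\)-colorability is \(\kappa\)-compact for hypergraphs. In particular,
\(\kappa\) is chromatically compact.
\end{enumerate}
\end{repthm}

An \(\omega_1\)-strongly compact cardinal need not itself be weakly compact, but
its existence implies that there is a measurable cardinal. So our model has no
\(\omega_1\)-strongly compact cardinals. By the Feller-Holy theorem, it also
separates compactness for colorings from compactness for list colorings.

\subsection{Factoring ultrafilters}
The method comes from Goldberg's analysis of indecomposable ultrafilters
\cite[Sections 3 and 4]{Goldberg}. By a theorem of Silver \cite{Silver}, the
ultrapower embedding of such an ultrafilter \(U\) factors as
\[j_U=k\circ j_D\]
where \(D\) lies on a small cardinal and \(k\) is the ultrapower of \(M_D\) by a
highly complete, possibly external, ultrafilter. Goldberg shows that a strongly
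compact cardinal forces \(M_D\) to absorb this ultrafilter, and in this way he
obtains a measurable cardinal.

We apply the factorization where absorption fails. We first build a model in
which every \(P_\kappa(\lambda)\) carries a fine ultrafilter of this form, with
\(D\) a fixed normal ultrafilter over \(\delta\), and in which no cardinal above
\(\delta\) is weakly compact. We then destroy \(\delta\) by adding \(\delta^+\) Cohen
reals. Only the factor \(j_D\) moves this forcing. Hence however large \(\lambda\)
is, lifting \(j_U\) takes just continuum many further Cohen reals. The forcing that
adds them is \(\sigma\)-centered, and so it cannot lower an uncountable chromatic
number.

The first step follows a known pattern, which goes back to Kunen \cite{Kunen} and
Sheard \cite{Sheard}. The closest precedent is Gitik's construction \cite{Gitik}
of a nonmeasurable \(\delta\)-strongly compact cardinal from a Suslin tree with an
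ascent path, which was developed by You-Yuan \cite{YY}. See also \cite{LRZ}. We
give a self-contained variant that removes all weakly compact cardinals above
\(\delta\). That a measure becomes a saturated ideal after adding Cohen reals is
due to Prikry \cite{Prikry}. The new point is that the factorization bounds the
size of the quotient independently of \(\lambda\), and that this bound gives
chromatic compactness.

\subsection{Ultrafilters from colorings}
In our model there is a weakly inaccessible cardinal below the continuum. Section
\ref{ConverseSection} shows that for hypergraphs this is unavoidable (Corollary
\ref{Ulam}), because \(\sigma\)-centered quotients are the only source of
compactness:

\begin{repthm}{Hyper}
Suppose \(\kappa\) is an uncountable cardinal. Then \(\omega\)-colorability is
\(\kappa\)-compact for hypergraphs if and only if for all \(\lambda\geq\kappa\),
there is a countably complete fine filter over \(P_\kappa(\lambda)\) whose quotient
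algebra is \(\sigma\)-centered.
\end{repthm}

Under the Continuum Hypothesis, edges of size three already suffice to recover an
ultrafilter:

\begin{repthm}{Triples}
Assume \textnormal{CH}. An uncountable cardinal \(\kappa\) is
\(\omega_1\)-strongly compact if and only if \(\omega\)-colorability is
\(\kappa\)-compact for \(3\)-uniform hypergraphs.
\end{repthm}

We do not know whether CH gives the same equivalence for graphs. We do prove one
reversal for graphs in ZFC (Theorem \ref{SilverThm}): Goldberg's answer to Silver's
question holds for inaccessible cardinals at or above a chromatically compact
cardinal.

\section{Preliminaries}\label{PrelimSection}
\subsection{Hypergraphs}
\begin{defn}
A {\it hypergraph} is a pair \((X,E)\), where \(E\) is a family of finite subsets of
\(X\) of size at least two, called {\it edges}. It is {\it \(m\)-uniform} if all
edges have size \(m\), and it is a {\it graph} if it is \(2\)-uniform.

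A {\it \(\mu\)-coloring} of a set \(Y\subseteq X\) is a function \(c:Y\to\mu\) that
is not constant on any edge contained in \(Y\). If one exists, \(Y\) is
{\it \(\mu\)-colorable}.
\end{defn}

\begin{defn}
We say {\it \(\mu\)-colorability is \(\kappa\)-compact} for a class of hypergraphs
if for each \((X,E)\) in the class, \(X\) is \(\mu\)-colorable whenever all its
subsets of size less than \(\kappa\) are.
\end{defn}

\subsection{Ultrafilters}
All filters are proper. A filter over \(P_\kappa(\lambda)\) is {\it fine} if it
contains \(\{x:v\in x\}\) for each \(v<\lambda\). An uncountable cardinal \(\kappa\)
is {\it \(\omega_1\)-strongly compact} if for all \(\lambda\geq\kappa\),
\(P_\kappa(\lambda)\) carries a countably complete fine ultrafilter.

We write \(j_U:V\to M_U\) for the ultrapower by \(U\). If \(N\) is an inner model and
\(I\in N\), an {\it \(N\)-ultrafilter over \(I\)} is an ultrafilter on the algebra
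\(P(I)\cap N\). We call it {\it \(N\)-\(\kappa\)-complete} if it contains a fiber of
every function in \(N\) from \(I\) to an ordinal below \(\kappa\).

We use the following classical theorem; see \cite[Chapter 10]{Jech}.
\begin{thm}[Ulam, Tarski]\label{UlamTarski}
If some countably complete filter has an atomless ccc quotient algebra, then there
is a weakly inaccessible cardinal less than or equal to \(2^\omega\).\qed
\end{thm}

\subsection{Forcing}
A forcing is {\it \(\alpha\)-strategically closed} if, in the game of building a
descending \(\alpha\)-sequence of conditions, the player who moves at even stages
(including limits) has a strategy that always allows her to move. Our reference
for Easton iterations and for lifting embeddings is \cite{Cummings}.

A set of conditions is {\it centered} if each of its finite subsets has a lower
bound. A forcing is {\it \(\sigma\)-centered} if it is a countable union of centered
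sets. Let \(\Fn(Z)\) be the forcing of finite partial functions from \(Z\) to \(2\).
If \(|Z|\leq 2^\omega\), then the space \(2^Z\) is separable by the
Hewitt-Marczewski-Pondiczery theorem, and so \(\Fn(Z)\) is \(\sigma\)-centered.

\begin{lma}[Folklore]\label{Centered}
Suppose \((X,E)\) is a hypergraph and \(\mu\) is an infinite cardinal. If a
\(\sigma\)-centered forcing \(\mathbb B\) forces that \(X\) is \(\mu\)-colorable, then
\(X\) is \(\mu\)-colorable.
\begin{proof}
Write \(\mathbb B=\bigcup_{n<\omega}B_n\) with each \(B_n\) centered, and let
\(\dot c\) name a \(\mu\)-coloring. For each \(v\in X\), choose \(i_v<\mu\) and
\(n_v<\omega\) such that some condition in \(B_{n_v}\) forces \(\dot c(v)=i_v\). If
\(v\mapsto(i_v,n_v)\) were constant on an edge, a single condition would force
\(\dot c\) to be constant on that edge.
\end{proof}
\end{lma}

\section{Ultrafilters with a small factor}
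This section carries out the first step of the construction.

\begin{thm}\label{Factor}
Suppose \(\kappa\) is supercompact, no cardinal above \(\kappa\) is inaccessible, and
\(D\) is a normal ultrafilter over a measurable cardinal \(\delta<\kappa\). There is
a forcing extension \(W\), with the same \(\delta\)-sequences of ordinals as \(V\), in
which \(\kappa\) is inaccessible and the following hold:
\begin{enumerate}[(1)]
\item No cardinal above \(\delta\) is weakly compact.
\item For every \(\lambda\geq\kappa\), there are a \(\delta\)-complete fine ultrafilter
\(U\) over \(P_\kappa(\lambda)\) and an elementary embedding \(k:M_D\to M_U\) such that
\(j_U=k\circ j_D\) and \(k\) is the identity on \(\kappa\). In particular,
\(j_U\res\kappa=j_D\res\kappa\).
\end{enumerate}
\end{thm}

We fix \(\kappa\), \(\delta\), and \(D\) for the rest of the section.

\subsection{Cohen forcing modulo bounded sets}
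\begin{defn}
Suppose \(\alpha>\delta\) is inaccessible. Let \(\mathbb Q_\alpha\) be the set of
partial functions from \(\delta\times\alpha\) to \(2\) of size less than \(\alpha\),
ordered by reverse inclusion. For \(p\in\mathbb Q_\alpha\) and \(\xi<\delta\), let
\[p^\xi=p\res([\xi,\delta)\times\alpha)\]
Set \(p\leq^*q\) if \(p^\xi\supseteq q^\xi\) for some \(\xi<\delta\), and let
\(\mathbb R_\alpha\) be the preorder \((\mathbb Q_\alpha,\leq^*)\). For a generic
filter \(G\subseteq\mathbb Q_\alpha\), let
\[G^\xi=\{p^\xi:p\in G\}\qquad
  G^*=\{r:p\leq^*r\text{ for some }p\in G\}\]
\end{defn}

We refer to \(\{\xi\}\times\alpha\) as {\it row \(\xi\)}. If \(r^\xi\supseteq p^\xi\),
then \(p'=p\cup r^\xi\) satisfies
\begin{equation}\label{Proj}
p'\leq p\quad\text{and}\quad p'\leq^*r
\end{equation}
So the identity is a projection from \(\mathbb Q_\alpha\) to \(\mathbb R_\alpha\).
Hence \(G^*\) is generic for \(\mathbb R_\alpha\), and every generic filter on
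\(\mathbb R_\alpha\) has this form for some \(G\) in a further extension. Note that
\(r\in G^*\) if and only if \(r^\zeta\in G\) for all sufficiently large
\(\zeta<\delta\). In particular, \(G^*\in V[G^\xi]\) for every \(\xi<\delta\).

Part (2) of the next lemma is an intersection theorem in the style of
Bukovsk\'y and Dehornoy \cite{Dehornoy}. Part (3) is the usual ascent path argument;
compare \cite[Lemma 2.11]{YY}.

\begin{lma}\label{Tail}
Suppose \(\alpha>\delta\) is inaccessible and \(G\subseteq\mathbb Q_\alpha\) is
generic.
\begin{enumerate}[(1)]
\item \(\mathbb R_\alpha\) is \(\alpha\)-strategically closed.
\item A set of ordinals that belongs to \(V[G^\xi]\) for all \(\xi<\delta\) belongs to
\(V[G^*]\).
\item \(\alpha\) is not weakly compact in \(V[G^*]\).
\end{enumerate}
\begin{proof}
{\it (1):} Using (\ref{Proj}), the even player keeps her own moves descending in
\(\mathbb Q_\alpha\). At limit stages she plays their union.

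{\it (2):} Let \(X\) be such a set. For each \(\xi<\delta\), choose a name
\(\dot X_\xi\) for \(X\) in the forcing \(\{p^\xi:p\in\mathbb Q_\alpha\}\). The sequence
of names is in \(V\) because \(\mathbb Q_\alpha\) is \(\delta^+\)-closed. Fix \(p\in G\)
forcing that all these names have the same value. We claim that
\[X=\{\nu:\text{some }r\in G^*\text{ with }r\supseteq p\text{ forces }
\nu\in\dot X_0\text{ in }\mathbb Q_\alpha\}\]
This suffices, since the right-hand side is in \(V[G^*]\).

If \(\nu\in X\), there is a witness \(r\) in \(G\). Conversely, suppose \(r\) is a
witness for \(\nu\), and fix \(\xi\) with \(r^\xi\in G\). Since \(r\supseteq p\), \(r\)
forces \(\nu\in\dot X_\xi\). This name does not involve the rows below \(\xi\), so
\(r^\xi\) forces the same statement. Hence \(\nu\in X\).

{\it (3):} In \(V[G^*]\), choose for each \(\beta<\alpha\) a condition
\(r_\beta\in G^*\) with domain \(\delta\times\beta\). Color each pair
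\(\beta<\gamma<\alpha\) by the least \(\zeta<\delta\) such that
\(r_\beta^\zeta\subseteq r_\gamma^\zeta\). Suppose \(\alpha\) is weakly compact in
\(V[G^*]\). Then this model contains an unbounded homogeneous set
\(Y\subseteq\alpha\), say of color \(\zeta\). So it contains the function
\[b=\bigcup_{\beta\in Y}r_\beta^\zeta:[\zeta,\delta)\times\alpha\to 2\]
Each \(r_\beta\) agrees with \(\bigcup G\) on a final segment of the rows. Since
\(\alpha\) is regular in \(V[G]\), there is a single \(\xi\geq\zeta\) such that
\(r_\beta\) agrees with \(\bigcup G\) on row \(\xi\) for unboundedly many
\(\beta\in Y\). Then \(b\) and \(\bigcup G\) have the same restriction to row \(\xi\).
But this restriction is generic over \(V[G^{\xi+1}]\), while
\(b\in V[G^*]\subseteq V[G^{\xi+1}]\). This is a contradiction.
\end{proof}
\end{lma}

\subsection{Generic ultrafilters}
Let \(\mathbb P\) be the Easton support iteration of length \(\kappa\) that forces with
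\(\mathbb Q_\alpha\times\mathbb R_\alpha\) at each inaccessible \(\alpha\) with
\(\delta<\alpha<\kappa\) and is trivial elsewhere. The iterand at \(\alpha\) has size
\(\alpha\) and is \(\alpha\)-strategically closed. The standard factor analysis
therefore gives the following facts.
\begin{itemize}
\item \(\mathbb P\) has size \(\kappa\) and adds no \(\delta\)-sequences of ordinals.
\item Every inaccessible \(\alpha\leq\kappa\) is still inaccessible after the first
\(\alpha\) stages.
\item The part of the iteration after a nontrivial stage is forced to be
\(\beta\)-strategically closed, where \(\beta\) is the next nontrivial stage.
\end{itemize}
Let \(g\subseteq\mathbb P\) be generic, and let \(N=V[g]\). From now on
\(\mathbb Q_\kappa\) and \(\mathbb R_\kappa\) are computed in \(N\).

\begin{lma}\label{Generic}
Suppose \(\lambda\geq\kappa\) and \(A\times B\) is \(N\)-generic for
\(\mathbb Q_\kappa\times\mathbb Q_\kappa\). Then \(N[A\times B]\) contains a fine
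\(N[A]\)-\(\kappa\)-complete \(N[A]\)-ultrafilter over \(I=P_\kappa(\lambda)^N\).
\begin{proof}
Let \(\chi>\lambda\) be a strong limit cardinal. In \(V\), fix an elementary embedding
\(j:V\to M\) with critical point \(\kappa\) such that \(j(\kappa)>\chi\) and
\(M^\chi\subseteq M\). In \(M\), \(\kappa\) is inaccessible and no cardinal in
\((\kappa,\chi]\) is. Thus
\[j(\mathbb P)\simeq\mathbb P*(\mathbb Q_\kappa\times\mathbb R_\kappa)*\mathbb T\]
where \(\mathbb T*j(\mathbb Q_\kappa)\) is \((\chi+1)\)-strategically closed in
\(M[g][A\times B^*]\). That model is closed under \(\chi\)-sequences in
\(N[A\times B^*]\), so the forcing is \((\chi+1)\)-strategically closed in
\(N[A\times B^*]\) as well.

Force with \(\mathbb T\) over \(N[A\times B^*]\), and lift \(j\) to \(N\). The function
\(\bigcup A\) is a condition in \(j(\mathbb Q_\kappa)\), and it extends \(j(p)=p\) for
every \(p\in A\). After forcing below this condition, we can lift \(j\) to \(N[A]\).
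The set
\[\{X\in P(I)\cap N[A]:j[\lambda]\in j(X)\}\]
is then an ultrafilter of the required kind. It is a subset of a set of size less
than \(\chi\) in \(N[A]\), so by strategic closure it belongs to
\(N[A\times B^*]\subseteq N[A\times B]\).
\end{proof}
\end{lma}

\subsection{The limit ultrafilter}
\begin{proof}[Proof of Theorem \ref{Factor}]
Let \(G\subseteq\mathbb Q_\kappa\) be \(N\)-generic, and let \(W=N[G^*]\). In \(N[G]\),
and hence in \(W\), \(\kappa\) is inaccessible and every \(\delta\)-sequence of ordinals
comes from \(V\). In particular, \(D\) is a normal ultrafilter in both models.

{\it (1):} We need only consider cardinals \(\alpha\in(\delta,\kappa]\) that are
inaccessible in \(V\). For \(\alpha=\kappa\), apply Lemma \ref{Tail} (3) in \(N\). For
\(\alpha<\kappa\), apply it in the extension by the first \(\alpha\) stages followed by
\(\mathbb Q_\alpha\). There \(\alpha\) is inaccessible and \(\mathbb R_\alpha\) is
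unchanged. So \(\alpha\) is not weakly compact after stage \(\alpha\), and the
remaining forcing adds no subsets of \(\alpha\).

{\it (2):} Fix \(\lambda\geq\kappa\), and let
\(I=P_\kappa(\lambda)^N=P_\kappa(\lambda)^W\). The forcing that adds \(G^\xi\) is the
product of the forcing that adds \(G^{\xi+1}\) and the forcing that adds row \(\xi\).
Both factors are isomorphic to \(\mathbb Q_\kappa\). In \(N\), fix such isomorphisms for
all \(\xi<\delta\), together with a name for the ultrafilter of Lemma \ref{Generic}.
Evaluating this name using \(G^\xi\), we obtain a fine
\(N[G^{\xi+1}]\)-\(\kappa\)-complete \(N[G^{\xi+1}]\)-ultrafilter \(U_\xi\) over \(I\).
By the uniformity of the definition,
\[\langle U_\xi:\zeta\leq\xi<\delta\rangle\in N[G^\zeta]\]
for every \(\zeta<\delta\).

Since \(W\subseteq N[G^{\xi+1}]\), each \(U_\xi\) measures all subsets of \(I\) in \(W\).
Let
\[U=\{X\in P(I)\cap W:\{\xi<\delta:X\in U_\xi\}\in D\}\]
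Any final segment of the sequence of ultrafilters determines \(U\), so
\(U\in N[G^\zeta]\) for all \(\zeta<\delta\). An enumeration of \(P(I)\cap W\) in \(W\)
codes \(U\) by a set of ordinals, and Lemma \ref{Tail} (2) gives \(U\in W\). In \(W\),
\(U\) is a fine ultrafilter. It is \(\delta\)-complete because \(D\) is
\(\delta\)-complete and each \(U_\xi\cap W\) is \(W\)-\(\kappa\)-complete.

It remains to factor \(j_U\). Suppose \(f\in W\) maps \(I\) into an ordinal
\(\eta<\kappa\). For \(\xi<\delta\), let \(\bar f(\xi)\) be the value that \(f\) takes
\(U_\xi\)-almost everywhere. The function \(\bar f:\delta\to\eta\) belongs to \(V\).
For any two such functions,
\begin{equation}\label{Bar}
f_0=f_1\bmod U\iff\bar f_0=\bar f_1\bmod D
\end{equation}
Also \(\overline{h\circ f}=h\circ\bar f\) for any \(h:\eta\to\kappa\) in \(W\).

The ultrafilter \(U\) is nonprincipal, and by (1), \(W\) has no measurable cardinals
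above \(\delta\). So \(U\) is not \(\delta^+\)-complete, and some \(\pi:I\to\delta\) in
\(W\) is nonconstant mod \(U\). By (\ref{Bar}), \(\bar\pi\) is nonconstant mod \(D\).
Since \(D\) is normal, \(\bar\pi\) is injective on a set in \(D\). Composing \(\pi\)
with a function from \(\delta\) to \(\delta\), we may therefore assume that \(\bar\pi\)
is the identity mod \(D\).

Now for \(Z\subseteq\delta\), we have \(\pi^{-1}[Z]\in U\) if and only if \(Z\in D\).
So in \(W\), the formula \(k([h]_D)=[h\circ\pi]_U\) defines an elementary embedding
\(k:M_D\to M_U\) with \(k\circ j_D=j_U\). For any \(\eta<\kappa\) and
\(f:I\to\eta\), (\ref{Bar}) shows that \(f=\bar f\circ\pi\) mod \(U\). Hence \(k\) maps
the ordinal \(j_D(\eta)\) onto the ordinal \(j_U(\eta)\). So these ordinals are equal,
and \(k\) is the identity below them.
\end{proof}

\section{Chromatic compactness}
\subsection{Adding Cohen reals}
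\begin{prp}\label{Cohen}
Suppose \(U\) is a countably complete fine ultrafilter over \(I=P_\kappa(\lambda)\).
Suppose \(\theta\) and \(\mu\) are infinite cardinals with \(|j_U(\theta)|=\theta\) and
\(|j_U(\mu)|=\mu\). Let \(C\subseteq\Fn(\theta)\) be generic. In \(V[C]\), if
\((\lambda,E)\) is a hypergraph and every \(x\in I\) is \(\mu\)-colorable, then
\(\lambda\) is \(\mu\)-colorable.
\begin{proof}
Let \(j=j_U\), and let \(\mathbb B=\Fn(j(\theta)\setminus j[\theta])\). In \(V[C]\) we
have \(|j(\theta)|=\theta\leq 2^\omega\), so \(\mathbb B\) is \(\sigma\)-centered. By
Lemma \ref{Centered}, it suffices to find a \(\mu\)-coloring of \(\lambda\) in
\(V[C][B]\), where \(B\subseteq\mathbb B\) is any \(V[C]\)-generic filter.

The embedding \(j\) restricts to an isomorphism from \(\Fn(\theta)\) to
\(\Fn(j[\theta])\) that lies in \(V\). So \(j[C]\) and \(B\) generate a \(V\)-generic
filter \(C'\) on \(\Fn(j(\theta))=j(\Fn(\theta))\), and \(j\) lifts to
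\[j:V[C]\to M_U[C']\]
In \(V[C]\), choose a \(\mu\)-coloring \(c_x\) of each \(x\in I\). Let
\(s=[\mathrm{id}]_U\) and \(c=j(\langle c_x:x\in I\rangle)(s)\). Then \(c\) is a
\(j(\mu)\)-coloring of \(s\) with respect to \(j(E)\), and \(j[\lambda]\subseteq s\) by
fineness. Each \(e\in E\) is finite, so \(j[e]=j(e)\in j(E)\). It follows that
\(v\mapsto c(j(v))\) is a \(j(\mu)\)-coloring of \(\lambda\) with respect to \(E\).
Since \(|j(\mu)|=\mu\), we are done.
\end{proof}
\end{prp}

\subsection{A model with no weakly compact cardinals}
\begin{thm}\label{Main}
Assume \textnormal{GCH}. Suppose \(\kappa\) is supercompact, \(\delta<\kappa\) is
measurable, and no cardinal above \(\kappa\) is inaccessible. Then the following
hold in some forcing extension:
\begin{enumerate}[(1)]
\item \(\kappa\) is inaccessible, \(2^\omega=\delta^+\), and there are no weakly
compact cardinals.
\item For every infinite cardinal \(\mu<\kappa\) with \(\cf(\mu)\neq\delta\),
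\(\mu\)-colorability is \(\kappa\)-compact for hypergraphs. In particular,
\(\kappa\) is chromatically compact.
\end{enumerate}
\begin{proof}
Let \(D\) be a normal ultrafilter over \(\delta\), and let \(W\) be given by Theorem
\ref{Factor}. Let \(\theta=\delta^+\), and let \(C\subseteq\Fn(\theta)\) be
\(W\)-generic. We show that \(W[C]\) is as required.

{\it (1):} In \(W[C]\), \(\kappa\) is inaccessible and \(2^\omega=\theta\). Suppose
\(\alpha\) is inaccessible in \(W[C]\). Then \(\alpha>\theta\), so in \(W\) some function
\([\alpha]^2\to 2\) has no homogeneous set of size \(\alpha\). Since the forcing has
size less than \(\alpha\), every unbounded subset of \(\alpha\) in \(W[C]\) has an
unbounded subset in \(W\). The same function therefore shows that \(\alpha\) is not
weakly compact in \(W[C]\).

{\it (2):} We first check that in \(V\), \(|j_D(\mu)|=\mu\) for every infinite
cardinal \(\mu\) with \(\cf(\mu)\neq\delta\). If \(\mu<\delta\), then
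\(j_D(\mu)=\mu\). If \(\cf(\mu)>\delta\), then \(\mu^\delta=\mu\) by GCH. If
\(\cf(\mu)<\delta<\mu\), then \(\mu\) is a strong limit cardinal at which \(j_D\) is
continuous, so again \(j_D(\mu)=\mu\).

The models \(V\) and \(W\) compute the same map \(j_D\) on the ordinals, and \(V\),
\(W\), and \(W[C]\) have the same ordinals of cofinality \(\delta\). Fix \(\mu\) as in
(2) and \(\lambda\geq\kappa\), and take \(U\) as in Theorem \ref{Factor}. In \(W\),
\[|j_U(\theta)|=|j_D(\theta)|=\theta\qquad|j_U(\mu)|=|j_D(\mu)|=\mu\]
Now apply Proposition \ref{Cohen} over \(W\).
\end{proof}
\end{thm}

One can force GCH while preserving a supercompact cardinal \(\kappa\) \cite{Menas},
and then cut the universe off at the least inaccessible above \(\kappa\), if there is
one. This yields:

\begin{cor}
If \textnormal{ZFC} is consistent with a supercompact cardinal, then
\textnormal{ZFC} does not prove that a chromatically compact cardinal is
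\(\omega_1\)-strongly compact, or even that its existence implies the existence of a
weakly compact cardinal.\qed
\end{cor}

\section{Ultrafilters from colorings}\label{ConverseSection}
\subsection{Agreement at bounded values}
Suppose \(\kappa\) is uncountable, \(\Lambda\) is a set, and \(I=P_\kappa(\Lambda)\).
Call \(X\subseteq I\) {\it positive} if every countable subset of \(\Lambda\) is
contained in an element of \(X\), and {\it null} otherwise. The null sets form a
proper \(\sigma\)-ideal, which contains \(\{x:v\notin x\}\) for each
\(v\in\Lambda\).

All our converses come from the following lemma. Its proof uses a variant of the
Erd\H os-Hajnal graph of eventually different functions \cite{EH}.

\begin{lma}\label{Agree}
Suppose \(S\subseteq\omega\setminus 2\), and \(\omega\)-colorability is
\(\kappa\)-compact for hypergraphs whose edge sizes all lie in \(S\). Then there are
sets \(\mathcal F_n\) and integers \(k_n\), for \(n<\omega\), such that
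\(\omega^I=\bigcup_{n<\omega}\mathcal F_n\) and the following holds. For any
\(m\in S\) and any \(f_1,\dots,f_m\in\mathcal F_n\), not necessarily distinct, the set
\[\{x\in I:f_1(x)=\dots=f_m(x)\leq k_n\}\]
is positive.
\begin{proof}
We define a hypergraph with vertex set \(\omega^I\times 2^\omega\). The {\it value}
of a vertex \((f,y)\) at \(x\in I\) is the finite sequence \(y\res f(x)\). A set \(e\) of
vertices with \(|e|\in S\) is an edge if the set of \(x\) at which all vertices in
\(e\) have the same value is null.

For each edge \(e\), fix a countable \(a_e\subseteq\Lambda\) such that the values on
\(e\) are not all equal at any \(x\supseteq a_e\). If \(Y\) is a set of fewer than
\(\kappa\) vertices, then \(x=\bigcup_{e\subseteq Y}a_e\) belongs to \(I\), and taking
values at \(x\) colors \(Y\) with countably many colors. By compactness, there is an
\(\omega\)-coloring \(c\) of all the vertices.

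Given \(f\in\omega^I\), choose \(i\) such that \(\{y:c(f,y)=i\}\) is uncountable. This
set has two distinct accumulation points. So there is some \(t\in 2^{<\omega}\) such
that it contains infinitely many extensions of \(t^\frown 0\) and infinitely many of
\(t^\frown 1\). Sort the functions \(f\) into classes \(\mathcal F_n\) according to the
pair \((i,t)\), and let \(k_n\) be the length of \(t\).

Suppose \(m\in S\) and \(f_1,\dots,f_m\) have the same pair \((i,t)\). Choose distinct
\(y_1,\dots,y_m\) such that \(c(f_l,y_l)=i\) for all \(l\), \(y_1\) extends
\(t^\frown 0\), and \(y_2\) extends \(t^\frown 1\). The vertices \((f_l,y_l)\) have the
same color, so they do not form an edge. Their values therefore coincide at a
positive set of \(x\). At any such \(x\), the lengths \(f_l(x)\) are equal, and they are
at most the length of \(t\) by the choice of \(y_1\) and \(y_2\).
\end{proof}
\end{lma}

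\subsection{Hypergraphs and centered filters}
\begin{thm}\label{Hyper}
Suppose \(\kappa\) is an uncountable cardinal. Then \(\omega\)-colorability is
\(\kappa\)-compact for hypergraphs if and only if for all \(\lambda\geq\kappa\),
there is a countably complete fine filter over \(P_\kappa(\lambda)\) whose quotient
algebra is \(\sigma\)-centered.
\begin{proof}
Let \(I=P_\kappa(\lambda)\). Suppose first that \(F\) is such a filter,
\((\lambda,E)\) is a hypergraph, and \(c_x\) is an \(\omega\)-coloring of \(x\) for each
\(x\in I\). For each \(v<\lambda\), there is some \(i_v\) such that
\[X_v=\{x\in I:v\in x\text{ and }c_x(v)=i_v\}\]
is \(F\)-positive. Let \(n_v\) be the index of a centered class containing \(X_v\). If
\(v\mapsto(i_v,n_v)\) were constant on an edge \(e\), there would be some
\(x\in\bigcap_{v\in e}X_v\), and \(c_x\) would be constant on \(e\). So \(\lambda\) is
\(\omega\)-colorable.

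Conversely, assume compactness, and apply Lemma \ref{Agree} with
\(S=\omega\setminus 2\). For each \(n\), the sets \(\{x:f(x)\leq k_n\}\) with
\(f\in\mathcal F_n\) have positive finite intersections. Let \(U_n\) be an ultrafilter
over \(I\) that contains all of them and contains no null set. Then every
\(f:I\to\omega\) has a fiber in some \(U_n\).

Let \(J\) be the \(\sigma\)-ideal generated by the sets that belong to no \(U_n\). By
the previous paragraph, \(J\) is proper and contains the null sets. Its dual filter is
therefore countably complete and fine.

Fix \(Z\in J\) such that \(Z\in U_n\) for every \(n\) with \(U_n\cap J\neq\emptyset\).
Suppose \(X\notin J\). Then \(X\setminus Z\notin J\), so \(X\setminus Z\in U_n\) for
some \(n\). Since \(Z\notin U_n\), this ultrafilter is disjoint from \(J\). Thus the
\(J\)-positive sets are covered by countably many ultrafilters disjoint from \(J\),
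and \(P(I)/J\) is \(\sigma\)-centered.
\end{proof}
\end{thm}

\begin{cor}\label{Ulam}
Assume no cardinal less than or equal to \(2^\omega\) is weakly inaccessible. Then an
uncountable cardinal \(\kappa\) is \(\omega_1\)-strongly compact if and only if
\(\omega\)-colorability is \(\kappa\)-compact for hypergraphs.
\begin{proof}
The forward direction is immediate from Theorem \ref{Hyper}. For the converse, the
quotient given by that theorem has an atom by Theorem \ref{UlamTarski}. Adding the
atom to the filter gives a countably complete fine ultrafilter.
\end{proof}
\end{cor}

\subsection{Triple systems and the Continuum Hypothesis}
With edges of bounded size, Lemma \ref{Agree} no longer produces filters directly.
Instead we use a form of the ultrafilter argument of Baumgartner-Malitz-Reinhardt
\cite{BMR}. The pieces of a partition are taken to be nonempty.

\begin{lma}\label{Select}
Suppose \(\mathcal P\) is a family of partitions of a set \(Z\), and any countably
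many members of \(\mathcal P\) have a common refinement in \(\mathcal P\). Suppose each
\(P\in\mathcal P\) is assigned an integer \(n(P)\) and a finite set
\(\mathcal S(P)\subseteq P\). Assume that whenever \(Q\) refines \(P\) and
\(n(Q)=n(P)\), some member of \(\mathcal S(Q)\) is contained in a member of
\(\mathcal S(P)\). Then there is a filter \(U\) over \(Z\) such that:
\begin{enumerate}[(1)]
\item Every \(P\in\mathcal P\) has a piece in \(U\).
\item Every set in \(U\) includes a member of \(\mathcal S(P)\) for some \(P\).
\end{enumerate}
\begin{proof}
Order \(\mathcal P\) so that finer partitions are larger. Since \(\mathcal P\) is
countably directed, there is a cofinal \(\mathcal Q\subseteq\mathcal P\) on which
\(n(P)\) and \(m=|\mathcal S(P)|\) are constant. For \(P\in\mathcal Q\), write
\(\mathcal S(P)=\{X^P_a:a<m\}\). Let \(\mathcal W\) be an ultrafilter over
\(\mathcal Q\) that contains, for each \(P\), the set of refinements of \(P\) in
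\(\mathcal Q\).

For each \(P\in\mathcal Q\), there are \(a(P),b(P)<m\) such that
\(X^Q_{b(P)}\subseteq X^P_{a(P)}\) for \(\mathcal W\)-almost all \(Q\). Fix \(b\) such
that \(b(P)=b\) for cofinally many \(P\), and let
\[U=\{X\subseteq Z:X^Q_b\subseteq X\text{ for }\mathcal W\text{-almost all }Q\}\]
This is a filter satisfying (2). It contains a piece of \(P\) for cofinally many
\(P\), and hence for all \(P\in\mathcal P\).
\end{proof}
\end{lma}

We also need the following standard refinement of the Ulam matrix.

\begin{lma}\label{Matrix}
There are functions \(h_\alpha:\omega_1\to\omega\), for \(\alpha<\omega_1\), such
that:
\begin{enumerate}[(1)]
\item For each \(\xi<\omega_1\), the values \(h_\alpha(\xi)\) for \(\alpha<\xi\) are
distinct.
\item Each \(h_\alpha\) is finite-to-one on \(\alpha+1\).
\item If \(\beta<\alpha\), then \(h_\beta\) and \(h_\alpha\) agree at only finitely many
points.
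\end{enumerate}
\begin{proof}
Fix injections \(e_\xi:\xi\to\omega\), and let \(h_\alpha(\xi)=e_\xi(\alpha)\) for
\(\xi>\alpha\). Define the remaining values by recursion on \(\alpha\). List
\(\alpha+1\) without repetition as \(\xi_0,\xi_1,\dots\), and take
\(h_\alpha(\xi_m)\) greater than \(m\) and greater than \(h_{\xi_l}(\xi_m)\) for all
\(l\leq m\) with \(\xi_l<\alpha\).
\end{proof}
\end{lma}

\begin{thm}\label{Triples}
Assume \textnormal{CH}. An uncountable cardinal \(\kappa\) is
\(\omega_1\)-strongly compact if and only if \(\omega\)-colorability is
\(\kappa\)-compact for \(3\)-uniform hypergraphs.
\begin{proof}
The forward direction follows from Theorem \ref{Hyper}. For the converse, fix
\(\lambda\geq\kappa\), let \(I=P_\kappa(\lambda)\), and apply Lemma \ref{Agree} with
\(S=\{3\}\). Let \(\mathcal P\) be the family of partitions of \(I\) into at most
\(\omega_1\) pieces. By CH, countably many members of \(\mathcal P\) have a common
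refinement in \(\mathcal P\).

Fix \(P\in\mathcal P\), and choose \(\pi_P:I\to\omega_1\) whose nonempty fibers are
the pieces of \(P\). Choose \(n=n(P)\) and an uncountable \(Y_P\subseteq\omega_1\) such
that \(h_\alpha\circ\pi_P\in\mathcal F_n\) for all \(\alpha\in Y_P\). Shrinking
\(Y_P\), we may assume that the finite sets
\[\{\xi\leq\alpha:h_\alpha(\xi)\leq k_n\}\qquad(\alpha\in Y_P)\]
form a \(\Delta\)-system with root \(R_P\). Then
\begin{equation}\label{Root}
\text{if }\xi\notin R_P,\text{ the set }
\{\alpha\in Y_P:h_\alpha(\xi)\leq k_n\}\text{ is finite}
\end{equation}
Indeed, it has at most one element \(\alpha\geq\xi\), and by Lemma \ref{Matrix} (1)
it has at most \(k_n+1\) elements below \(\xi\).

Fix distinct \(\alpha_P,\beta_P\in Y_P\), and define the finite set
\[T_P=R_P\cup\{\xi:h_{\alpha_P}(\xi)=h_{\beta_P}(\xi)\}\]
Let \(\mathcal S(P)\) consist of those fibers \(\pi_P^{-1}\{\xi\}\) with \(\xi\in T_P\)
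that are positive.

We verify the hypothesis of Lemma \ref{Select}. Suppose \(Q\) refines \(P\) and
\(n(Q)=n(P)=n\). Write \(\pi_P=u\circ\pi_Q\) with \(u:\omega_1\to\omega_1\). By
(\ref{Root}), there is some \(\gamma\in Y_P\) such that \(h_\gamma(\xi)>k_n\) for all
\(\xi\in u[T_Q]\setminus R_P\). By Lemma \ref{Agree}, the set
\[X=\{x\in I:h_\gamma(\pi_P(x))=h_{\alpha_Q}(\pi_Q(x))
   =h_{\beta_Q}(\pi_Q(x))\leq k_n\}\]
is positive. For \(x\in X\), the second equality gives \(\pi_Q(x)\in T_Q\). Hence
\(\pi_P(x)\in u[T_Q]\), and by the choice of \(\gamma\), \(\pi_P(x)\in R_P\). Since
\(T_Q\) is finite, \(X\cap\pi_Q^{-1}\{\xi\}\) is positive for some \(\xi\in T_Q\). Then
\(\pi_Q^{-1}\{\xi\}\) belongs to \(\mathcal S(Q)\), and it is contained in
\(\pi_P^{-1}\{u(\xi)\}\), which belongs to \(\mathcal S(P)\).

Lemma \ref{Select} now gives a filter \(U\) of positive sets that contains a piece of
every countable partition of \(I\). So \(U\) is a countably complete ultrafilter. It is
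fine because it contains no null set.
\end{proof}
\end{thm}

\subsection{Silver's question above a chromatically compact cardinal}
A uniform ultrafilter over \(\lambda\) is {\it indecomposable} if every partition of
\(\lambda\) into fewer than \(\lambda\) pieces has countably many pieces whose union is
in the ultrafilter. Goldberg \cite{Goldberg} proved the following for strongly compact
\(\kappa\), and Lambie-Hanson, Rinot, and Zhang \cite{LRZ} proved an analog from the
Proper Forcing Axiom.

\begin{thm}\label{SilverThm}
Suppose \(\kappa\) is chromatically compact. Then every inaccessible cardinal
\(\lambda\geq\kappa\) that carries an indecomposable ultrafilter is measurable.
\begin{proof}
Let \(\mathcal P\) be the family of partitions of \(\lambda\) into fewer than
\(\lambda\) pieces. For each \(P\in\mathcal P\), choose pieces \(X^P_a\) for
\(a<\omega\), with repetitions allowed, whose union is in the given ultrafilter. By
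uniformity, we may take them all to have size \(\lambda\).

Let \(I=P_\kappa(\mathcal P)\). Since \(\lambda\) is inaccessible, each \(x\in I\) has a
common refinement \(P_x\in\mathcal P\). For \(P\in x\), the sets
\(\bigcup_aX^P_a\) and \(\bigcup_bX^{P_x}_b\) intersect, so we can choose \(a\) and
\(b\) with \(X^{P_x}_b\subseteq X^P_a\). Set \(f_P(x)=2^a3^b\). For \(P\notin x\), set
\(f_P(x)=0\).

Apply Lemma \ref{Agree} with \(S=\{2\}\). Choose \(n(P)\) with
\(f_P\in\mathcal F_{n(P)}\), and let \(\mathcal S(P)=\{X^P_a:a\leq k_{n(P)}\}\).
Suppose \(Q\) refines \(P\) and \(n(Q)=n(P)=n\). There is some \(x\in I\) containing
\(P\) and \(Q\) such that \(f_P(x)=f_Q(x)\leq k_n\). Write this value as \(2^a3^b\).
Then \(a\leq k_n\), and both \(X^P_a\) and \(X^Q_a\) include \(X^{P_x}_b\), so
\(X^Q_a\subseteq X^P_a\).

By Lemma \ref{Select}, there is a filter of sets of size \(\lambda\) that contains a
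piece of every partition in \(\mathcal P\). This is a \(\lambda\)-complete uniform
ultrafilter over \(\lambda\).
\end{proof}
\end{thm}

\section{Questions}
\begin{qst}
Assume CH. Is every chromatically compact cardinal \(\omega_1\)-strongly compact?
\end{qst}

\begin{qst}
Can there be a chromatically compact cardinal if there are no inaccessible cardinals?
\end{qst}

\begin{qst}
Suppose \(\kappa\) is uncountable and \(\mu\)-colorability is \(\kappa\)-compact for
graphs for every \(\mu<\kappa\), with no exceptional cofinality. Must there be a
measurable cardinal?
\end{qst}

\begin{thebibliography}{99}

\bibitem{BM}
Joan Bagaria and Menachem Magidor.
On \(\omega_1\)-strongly compact cardinals.
{\em J. Symb. Log.}, 79(1):266--278, 2014.

\bibitem{Goldberg}
Gabriel Goldberg.
Some combinatorial properties of Ultimate \(L\) and \(V\).
arXiv:2007.04812, 2020.

\bibitem{dBE}
N.~G. de Bruijn and Paul Erd\H os.
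A colour problem for infinite graphs and a problem in the theory of relations.
{\em Nederl. Akad. Wetensch. Proc. Ser. A}, 54:371--373, 1951.

\bibitem{EH}
Paul Erd\H os and Andr\'as Hajnal.
On chromatic number of infinite graphs.
In {\em Theory of Graphs (Proc. Colloq., Tihany, 1966)}, pages 83--98.
Academic Press, 1968.

\bibitem{ShelahMore}
Saharon Shelah.
More on compactness of chromatic number.
arXiv:1302.3431, 2013.

\bibitem{ShelahInc}
Saharon Shelah.
On incompactness for chromatic number of graphs.
{\em Acta Math. Hungar.}, 139:363--371, 2013.

\bibitem{LR}
Chris Lambie-Hanson and Assaf Rinot.
Reflection on the coloring and chromatic numbers.
{\em Combinatorica}, 39:165--214, 2019.

\bibitem{Shelah90}
Saharon Shelah.
Incompactness for chromatic numbers of graphs.
In {\em A Tribute to Paul Erd\H os}, pages 361--371.
Cambridge University Press, 1990.

\bibitem{BDM}
Shai Ben-David and Menachem Magidor.
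The weak \(\square^*\) is really weaker than the full \(\square\).
{\em J. Symbolic Logic}, 51:1029--1033, 1986.

\bibitem{Honzik}
Radek Honzik.
Compactness for small cardinals in mathematics: principles, consequences, and
limitations.
arXiv:2510.27618, 2025.

\bibitem{FH}
Roman Feller and Peter Holy.
Large cardinal characterizations via compactness for list colourings.
arXiv:2608.20883, 2026.

\bibitem{Silver}
Jack~H. Silver.
Indecomposable ultrafilters and \(0^\#\).
In {\em Proceedings of the Tarski Symposium}, pages 357--363.
Amer. Math. Soc., 1974.

\bibitem{Kunen}
Kenneth Kunen.
Saturated ideals.
{\em J. Symbolic Logic}, 43:65--76, 1978.

\bibitem{Sheard}
Michael Sheard.
Indecomposable ultrafilters over small large cardinals.
{\em J. Symbolic Logic}, 48:1000--1007, 1983.

\bibitem{Gitik}
Moti Gitik.
On \(\sigma\)-complete uniform ultrafilters.
Preprint, 2020.

\bibitem{YY}
Zhixing You and Jiachen Yuan.
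How far is almost strong compactness from strong compactness.
arXiv:2302.13171, 2023.

\bibitem{LRZ}
Chris Lambie-Hanson, Assaf Rinot, and Jing Zhang.
Squares, ultrafilters and forcing axioms.
arXiv:2401.15693, 2024.

\bibitem{Prikry}
Karel Prikry.
Changing measurable into accessible cardinals.
{\em Dissertationes Math.}, 68, 1970.

\bibitem{Jech}
Thomas Jech.
{\em Set Theory}. Third millennium edition. Springer, 2003.

\bibitem{Cummings}
James Cummings.
Iterated forcing and elementary embeddings.
In {\em Handbook of Set Theory}, pages 775--883. Springer, 2010.

\bibitem{Dehornoy}
Patrick Dehornoy.
Iterated ultrapowers and Prikry forcing.
{\em Ann. Math. Logic}, 15:109--160, 1978.

\bibitem{Menas}
Telis~K. Menas.
Consistency results concerning supercompactness.
{\em Trans. Amer. Math. Soc.}, 223:61--91, 1976.

\bibitem{BMR}
James Baumgartner, Jerome Malitz, and William Reinhardt.
Embedding trees in the rationals.
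{\em Proc. Nat. Acad. Sci. U.S.A.}, 67:1748--1753, 1970.

\end{thebibliography}
\end{document}
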